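\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage[margin=1.4in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert^2}

\begin{document}
\title{Alternating knots and half-integer surgery in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the branched double cover of an alternating knot arises by half-integer surgery on a knot in some $L$-space homology sphere if, and only if, one crossing change turns the knot into the unknot or a $(3,\pm5)$-torus knot. With five exceptions, such a crossing appears in every alternating diagram. The same holds for surgery on a knot of small genus in an arbitrary homology sphere. McCoy's characterisation of alternating knots with unknotting number one is the special case of $S^3$. We extend the result to alternating links and all non-integer slopes, and prove a lattice-theoretic version for integer slopes.
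\end{abstract}

\section{Introduction}
If two knots differ by a crossing change, then the Montesinos trick \cite{Mon} shows that their branched double covers differ by a half-integer surgery. This underlies much of what is known about unknotting number one, including the results of Kanenobu and Murakami on two-bridge knots \cite{KM}, of Gordon and Luecke on large algebraic knots \cite{GL} and of Greene on alternating 3-braids \cite{Gr3}. The alternating case was settled by McCoy \cite{Mc}. He proved that a non-trivial alternating knot $K$ has $u(K)=1$ precisely when its branched double cover $\Sigma(K)$ is half-integer surgery on a knot in $S^3$, and that every alternating diagram of $K$ then contains an unknotting crossing. He later treated all non-integer surgeries in $S^3$ \cite{Mc2}.

From the point of view of Heegaard Floer homology, the natural setting for such a theorem is that of {\em $L$-space homology spheres}, the integer homology spheres $Z$ with $\widehat{HF}(Z)\cong\Z$. The only known examples are $S^3$ and connected sums of copies of the Poincar\'e sphere $P=\Sigma(T_{3,5})$, with either orientation. Whether there are others is a well-known open problem. McCoy's argument does not apply in this generality, because it begins by embedding the Goeritz lattice in a diagonal lattice. For the single manifold $P$, Caudell \cite{Cau} replaced this step by a theory of $E_8$-changemakers, and used it to show that $7_1$ and $9_6$ are the only two-bridge knots one crossing change from $T_{3,5}$.

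Our main result covers all alternating knots and all $L$-space homology spheres. Throughout, a homology sphere is an integer homology sphere.

\begin{bigthm}\label{thm:main}
For a non-trivial alternating knot $K$ of determinant $p$, the following are equivalent:
\begin{enumerate}[(i)]
\item a single crossing change turns $K$ into the unknot or $T_{3,\pm5}$;
\item $\Sigma(K)$ is half-integer surgery on a knot in an $L$-space homology sphere;
\item $\Sigma(K)$ is half-integer surgery on a knot of genus at most $(p+1)/4$ in some homology sphere;
\item either every alternating diagram of $K$ contains a crossing as in (i), or $K$ is, up to reflection, one of $7_1$, $T_{2,3}\#T_{2,5}$, $9_6$, $9_{16}$ and $10_{49}$.
\end{enumerate}
When these hold, the crossing change produces the unknot if, and only if, $|\sigma(K)|\le2$. This happens if, and only if, the homology sphere in (ii) or (iii) has trivial Rokhlin invariant.
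\end{bigthm}

In particular, $u(K)=1$ as soon as (ii) or (iii) holds for some homology sphere with trivial Rokhlin invariant. Taking this to be $S^3$ recovers McCoy's theorem. Theorem~\ref{thm:main} also determines all alternating knots at Gordian distance one from $T_{3,5}$. The five exceptions are necessary (Remark~\ref{rem:five}).

There is a similar statement for every non-integer slope. Let $\Theta(m_1,n_1;\dots;m_k,n_k)$ be the plane graph in which two vertices, the {\em poles}, are joined by $k$ paths of length two, with the edges of the $j$th path taken with multiplicities $m_j$ and $n_j$. We call a pair $(L,q)$ {\em exceptional} if, up to reflection of the link $L$, it appears in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|l|l}
$q$&$\det L$&Tait graph&$L$\\ \hline
2&7&seven parallel edges&$7_1$\\
2&15&$\Theta(3,5)$&$T_{2,3}\#T_{2,5}$\\
2&27&$\Theta(2,5;1,1)$&$9_6$\\
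2&39&$\Theta(2,3;1,3)$&$9_{16}$\\
2&59&$\Theta(1,1;1,2;1,4)$&$10_{49}$\\
3&10&$\Theta(2,5)$&$T_{2,2}\#T_{2,5}$\\
3&22&$\Theta(1,2;1,4)$&the two-bridge link $[4,2,2]$\\
4&5&five parallel edges&$5_1$\\
4&13&$\Theta(1,1;1,4)$&$7_3$\\
5&6&$\Theta(2,3)$&$T_{2,2}\#T_{2,3}$\\
6&7&$\Theta(1,1;1,2)$&$5_2$
\end{tabular}
\caption{The exceptional pairs.}\label{tab}
\end{table}

\begin{bigthm}\label{thm:links}
Let $L$ be a non-trivial, non-split alternating link of determinant $p$, and let $q\ge2$. The following are equivalent:
\begin{enumerate}[(i)]
\item a rational tangle replacement of distance $q$ turns $L$ into the unknot or $T_{3,\pm5}$;
\item $\Sigma(L)$ is $\pm p/q$-surgery on a knot in an $L$-space homology sphere;
\item $\Sigma(L)$ is $\pm p/q$-surgery on a knot of genus $g$ in some homology sphere, where $(2g-1)q<p$;
\item either $(L,q)$ is exceptional, or in every reduced alternating diagram of $L$ the replacement of a single crossing by a rational tangle realises (i).
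\end{enumerate}
\end{bigthm}

For integer slopes we do not obtain a diagrammatic statement. However, we can show that the same dichotomy holds for lattices and correction terms. For lens spaces, this was predicted by conjectures of Rasmussen \cite{Ras} and Caudell \cite{Cau}.

\begin{bigthm}\label{thm:integer}
Let $L$ be a non-split alternating link. Suppose that $\Sigma(L)=Z_p(\kappa)$, where $p$ is a positive integer and $\kappa$ is a knot of genus $g$ in an $L$-space homology sphere $Z$. Then a Goeritz lattice of $L$, of rank $r$, is the orthogonal complement of a vector of norm $p$ in $\Z^{r+1}$ or in $E_8\oplus\Z^{r-7}$. If $p\ne2g-1$, then $d(Z)=0$ in the first case and $d(Z)=2$ in the second. If $p=2g-1$, then $d(Z)\in\{0,2,4\}$.
\end{bigthm}

\subsection{Outline of the proof}
The substance of Theorems~\ref{thm:main} and \ref{thm:links} is the implication $(iii)\Rightarrow(iv)$. We use no change-maker lattices to prove it. Instead we study the homology class $x\in H_1(\Sigma(L))$ of the core of the surgery. This core has small rational genus, so an inequality of Ni and Wu \cite{NW} bounds the change in the correction terms under translation by $x$. In Section~\ref{sec:lattices} we express the largest such change as an {\em energy} $\En(x)$, computed from the Tait graph, and show that $x$ is a sum of at most $2\En(x)$ crossings. In our situation $\En(x)<3/2$, so $x$ is one crossing or a sum of two.

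In Section~\ref{sec:crossing} we show that two crossings occur only for the exceptional pairs. If $x$ is a single crossing, then replacing that crossing gives an almost-alternating knot whose double cover is an $L$-space homology sphere. In Section~\ref{sec:aa} we simplify its diagram by the untongue and untwirl moves of Tsukamoto \cite{Ts}, as McCoy does for the unknot. The energy bound shows that the process stops only at the unknot or $T_{3,\pm5}$. Theorem~\ref{thm:integer} is proved in Section~\ref{sec:integer}, and Section~\ref{sec:questions} records what we have left open.

\section{Lattices}\label{sec:lattices}
Let $G$ be a connected plane graph with no loops or bridges, and with edge set $E\neq\emptyset$. Orient the edges and regard them as an orthonormal basis of $\Z^E$. We write $\one$ for the sum of all the edges and identify vectors in $\{0,1\}^E$ with subsets of $E$.

A {\em tension} is the coboundary of a real function on the vertices, and a {\em flow} is a vector orthogonal to all tensions. The integer tensions form the {\em cut lattice} $C$, and the integer flows form the {\em flow lattice} $F$. Passing to the dual graph exchanges $C$ and $F$. A {\em cut} is a non-zero coboundary of the indicator function of a set of vertices, and a {\em circuit} is the flow given by an oriented simple cycle.

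We say that a cut or circuit {\em follows} a vector $y$ if each of its non-zero entries has the sign of the corresponding entry of $y$. A nowhere-zero tension is a positive combination of cuts which follow it, and any prescribed such cut can be given positive weight. The same is true for flows and circuits.

Let $\pi$ be the orthogonal projection onto the tensions. It identifies the group
\[A=\Z^E/(C\oplus F)\]
with $C^*/C$. The order $p$ of $A$ is the number of spanning trees of $G$, and $b([z],[z'])=\pi z\cdot\pi z' \bmod\Z$ is a non-degenerate pairing on $A$. Given $z\in\Z^E$, we always write
\[y=\pi z\quad\text{and}\quad y^*=z-y.\]

\subsection{Energy}
Let $x=[z]$ be a generator of $A$. Since no edge is a loop or a bridge, we have $0<\norm{\pi e}<1$ for every edge $e$. Hence $[e]\ne0$, and so $y_e\equiv b(x,[e])$ is not an integer. We define the {\em energy} of $x$ to be
\[\En(x)=\sum_{e\in E}\{y_e\}(1-\{y_e\}),\]
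where $\{\cdot\}$ is the fractional part. This does not depend on $z$ or on the orientations, and it is unchanged by duality.

We call $z$ {\em balanced} if all entries of $y$ and $y^*$ lie in $(-1,1)$. In this case we orient the edges so that $y>0$. Then $z\in\{0,1\}^E$, and since $\norm{y}=z\cdot y$ we have
\begin{equation}\label{eq:energy}
\En(x)=\one\cdot y-\norm{y}=\sum_{e\notin z}|y_e|=\sum_{e\notin z}|y^*_e|.
\end{equation}

\begin{lem}\label{lem:balanced}
Every generator $x$ of $A$ has a balanced representative $z$ such that
\[\norm{y}\le\En(x)\quad\text{and}\quad\norm{y^*}\le\En(x).\]
If the first inequality is an equality, then exactly half of the edges of every cut following $y$ lie in $z$. If the second is an equality, then the same holds for every circuit following $y^*$.
\end{lem}
\begin{proof}
Start with any representative, and write $y$ as the coboundary of a function $\phi$. Subtracting the coboundary of $\lfloor\phi\rfloor$ from $z$ puts the entries of $y$ in $(-1,1)$ without changing $y^*$. Doing the same in the dual graph gives a balanced representative. Choose $z$ of least norm among these.

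If the cut $\gamma$ follows $y$, then $z-\gamma$ is again balanced, so $\norm{\gamma}\ge2z\cdot\gamma$. That is, $\gamma$ has at least $z\cdot\gamma$ edges outside $z$. Writing $y$ as a positive combination of such cuts and using \eqref{eq:energy}, we get $\En(x)\ge z\cdot y=\norm{y}$. Equality forces equality for every $\gamma$. The argument for $y^*$ is the same, with circuits in place of cuts.
\end{proof}

\subsection{Characteristic vectors}
Let $\mathcal S$ be the set of vectors in $\Z^E$ with all entries odd, taken modulo $2(C\oplus F)$. Via $\pi$, this is the set of characteristic covectors of $C$ modulo $2C$. The group $A$ acts on $\mathcal S$ by $[c]+[z]=[c+2z]$. For $s\in\mathcal S$, set
\[f(s)=\tfrac14\min\{\norm{\pi c}: c\in s\}.\]
A {\em sign vector} is an element of $\{\pm1\}^E$. The first part of the next lemma is due to Greene \cite{GrM}.

\begin{lem}\label{lem:increments}
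Every $s\in\mathcal S$ contains a sign vector, and every sign vector $c\in s$ satisfies $4f(s)=\norm{\pi c}$. For a generator $x$ of $A$, we have
\[\max_{s\in\mathcal S}|f(s+x)-f(s)|=\En(x).\]
\end{lem}
\begin{proof}
Take $c\in s$ of least norm. Every edge of an oriented graph lies in a directed cut or a directed circuit, so every edge lies in a cut or circuit $\gamma$ following $c$. If that edge had $|c_e|\ge3$, then $c-2\gamma$ would be shorter than $c$. So $c$ is a sign vector. For any sign vector $c$ and any $u\in C$, we have $\norm{\pi c+2u}-\norm{\pi c}=4\sum_e u_e(u_e+c_e)\ge0$. This proves the first sentence.

Now let $c\in s+x$ and $c'\in s$ be sign vectors. Then $z=(c-c')/2$ represents $x$. Setting $\theta_e=c_ey_e$, we get
\[f(s+x)-f(s)=c\cdot y-\norm{y}=\sum_e\theta_e(1-\theta_e)\le\En(x).\]
Equality holds for $c=\one$ and $c'=\one-2z$ with $z$ balanced. Since $f(-s)=f(s)$, the set of differences $f(s+x)-f(s)$ is closed under negation.
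\end{proof}

\section{Tait graphs}\label{sec:tait}
A chessboard colouring of a connected link diagram gives a plane graph with signed edges, its {\em Tait graph}. The other colouring gives the dual graph. We normalise signs so that all edges of an alternating diagram are positive, and $C$ is then a Goeritz lattice. The diagram is reduced when there are no loops or bridges. The determinant of the link is the absolute value of the signed count of spanning trees.

We think of an edge as a resistor of resistance $\pm1$, so that tangles correspond to two-terminal networks \cite{GK}. A rational tangle is determined by its conductance, and the {\em distance} between the tangles of conductances $a/b$ and $a'/b'$ is $|ab'-a'b|$. A rational tangle remains rational when an integer tangle, that is, a single edge or a twist region, is added at its ends in the usual way.

The following operations on a Tait graph do not change the branched double cover.
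\begin{itemize}
\item Changing the planar embedding, or reversing a two-terminal subnetwork. These are mutations (see \cite{GrM}).
\item Deleting a loop, contracting a bridge, or deleting two parallel edges of opposite signs.
\item The {\em star-triangle move} and its inverse, which are Reidemeister III moves. A trivalent vertex whose edges do not all have the same sign is replaced by a triangle on its neighbours. The side of the triangle opposite a neighbour has the sign opposite to that of the edge to that neighbour.
\end{itemize}
We also use that $S^3$ and $\pm P$ are the branched double covers only of the unknot and of $T_{3,\pm5}$ respectively. This follows from the orbifold theorem (see \cite{Wa}).

All our encounters with $P$ but one come from the following equation.

\begin{lem}\label{lem:equation}
Suppose that pairs of positive integers $(m_j,n_j)$, with sums $s_j=m_j+n_j$, satisfy
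\begin{equation}\label{eq:star}
\sum_{j=1}^k\frac{m_jn_j}{s_j}=2-\frac1{s_1\dotsm s_k}.
\end{equation}
Then, up to order, the list of pairs is one of
\[(3,5),\qquad(2,5;1,1),\qquad(2,3;1,3),\qquad(1,1;1,2;1,4).\]
In each case, joining the poles of $\Theta(m_1,n_1;\dots;m_k,n_k)$ by the rational tangle of conductance $-2$ gives $T_{3,\pm5}$.
\end{lem}
\begin{proof}
Comparing denominators shows that the $s_j$ are pairwise coprime and that $\gcd(m_j,n_j)=1$. Assume $m_j\le n_j$. The $j$th term equals $1-1/s_j\ge1/2$ if $m_j=1$, and is at least $6/5$ otherwise.

If $k=1$, then $(m_1-2)(n_1-2)=3$. If $k\ge2$ and every $m_j$ is $1$, then $k\le3$ and $\sum1/s_j=k-2+1/\prod s_j$. This forces $k=3$ and $\{s_j\}=\{2,3,5\}$. In the remaining case $k=2$, one pair has the form $(1,s-1)$, and the term of the other lies in $[6/5,3/2)$. That pair is $(2,3)$ or $(2,5)$, and \eqref{eq:star} gives $s=4$ or $s=2$ respectively.

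The first three solutions give three rational tangles in a cycle, with resistances
\[(\tfrac13,\tfrac15,-\tfrac12),\qquad(\tfrac12,\tfrac15,-\tfrac23),\qquad(\tfrac12,\tfrac13,-\tfrac45).\]
The last gives three in parallel, with conductances $(\frac12,\frac23,\frac45-2)$. Each is a Montesinos knot of determinant one with denominators $2$, $3$ and $5$, and so has double cover $\pm P$.
\end{proof}

\section{Branched double covers and surgery}\label{sec:surgery}
Let $D$ be a connected, reduced alternating diagram of a non-trivial link $L$, with Tait graph $G$. Let $Y=\Sigma(L)$. The double cover $X$ of $B^4$, branched over a chessboard surface, is a definite 2-handlebody with intersection lattice $\pm C$. It identifies $H_1(Y)$ with $A$, the linking form with $\pm b$, and the spin$^c$ structures on $Y$ with $\mathcal S$. The crossing arc at an edge $e$ lifts to a knot $\kappa_e\subset Y$. In the usual Kirby diagram of $X$, this knot encircles the clasp corresponding to $e$, so it represents $\pm[e]$.

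\begin{thm}[Ozsv\'ath and Szab\'o {\cite[Section 3]{OS}}]\label{thm:OS}
The manifold $Y$ is an $L$-space. If it is oriented so that $X$ is negative-definite, then $d(Y,s)=\frac14\operatorname{rk}C-f(s)$. The two colourings give the two orientations of $Y$.
\end{thm}

A knot in an $L$-space $Y$ is {\em Floer simple} if its knot Floer homology has rank $|H_1(Y)|$. We need two results of Ni and Wu, which we state only in the case that we use.

\begin{thm}[Ni and Wu {\cite[Theorems 1.1 and 1.2]{NW}}]\label{thm:NW}
Let $Y$ be $\pm p/q$-surgery on a knot of genus $g$ in a homology sphere, and let $x\in H_1(Y)$ be the class of the core of the surgery.
\begin{enumerate}[(i)]
\item For all $s$, we have $d(Y,s+x)-d(Y,s)\le1+(2g-1)/p$.
\item If $Y$ is an $L$-space and the core is Floer simple, then $g$ is minimal among all such descriptions of $Y$ in which the core represents $\pm x$.
\end{enumerate}
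\end{thm}

The core generates $H_1(Y)$, and $q$ times its self-linking is $\pm1/p$. So Theorem~\ref{thm:OS}, Theorem~\ref{thm:NW} and Lemma~\ref{lem:increments} combine to give the following.

\begin{prop}\label{prop:small}
Suppose that $\Sigma(L)$ is $\pm p/q$-surgery on a knot of genus $g$ in a homology sphere, with $(2g-1)q<p$. Then the class $x$ of the core generates $A$, and
\[q\,b(x,x)\equiv\pm1/p\pmod\Z,\qquad\En(x)<1+1/q.\]
\end{prop}

Our other input is the work of J. and S. Rasmussen on $L$-space slopes \cite{RR}.

\begin{lem}\label{lem:RR}
Let $\kappa$ be a knot of genus $g$ in a homology sphere $Z$. Suppose that its exterior $M$ has more than one $L$-space filling, and let $\rho$ be a finite $L$-space slope.
\begin{enumerate}[(i)]
\item If $Z$ is an $L$-space, then $|\rho|\ge2g-1$.
\item If $|\rho|>2g-1$, then $Z$ is an $L$-space.
\item If all slopes near $\rho$ are $L$-space slopes, then the core of the $\rho$-filling is Floer simple.
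\end{enumerate}
\end{lem}
\begin{proof}
Part (iii) is shown in \cite[Section 3]{RR}. For the rest we use \cite[Propositions 1.3 and 1.4, Theorem 1.6, Corollary 2.3]{RR}, which give the following. The Alexander polynomial has degree $2g$, and $\Delta_\kappa(t)/(1-t)=\sum_{i\ge0}a_it^i$ has $a_0=1$ and all $a_i\in\{0,1\}$. Let $\mathcal D$ be the set of positive differences $i-j$ with $a_i=0$ and $a_j=1$. If $\mathcal D$ is empty, then every non-zero slope is an $L$-space slope. Otherwise the $L$-space slopes form a closed interval, whose endpoints are consecutive elements of $\{k/l:k\in\mathcal D,\ l\in\Z\}$.

If $g=0$, then $\mathcal D$ is empty and we are done. If $g>0$, then $\max\mathcal D=2g-1$. So $2g-1$, $\infty$ and $1-2g$ are consecutive elements of the above set. Since $0$ is not an $L$-space slope, (i) and (ii) follow.
\end{proof}

\section{Knots and classes of small energy}\label{sec:main}
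We keep the notation of Section~\ref{sec:surgery}.

\subsection{Finding a crossing}\label{sec:crossing}

\begin{prop}\label{prop:crossing}
Let $q\ge2$, and let $x\in A$ satisfy the conclusions of Proposition~\ref{prop:small}. Then either $x=\pm[e]$ for some edge $e$, or $(L,q)$ is exceptional.
\end{prop}
\begin{proof}
Take $z$ as in Lemma~\ref{lem:balanced}. Since $\norm{z}=\norm{y}+\norm{y^*}<3$, it consists of one or two edges. Suppose that it consists of two edges, $a$ and $a'$.

Neither $\norm{y}$ nor $\norm{y^*}$ is an integer, and their sum is $2$. Passing to the dual graph if necessary, we may assume that $\norm{y^*}=1+k/p$ with $k$ a positive integer. Then $kq\equiv\pm1\pmod p$ and
\[2\le kq\le pq(\En(x)-1)<p.\]
The third quantity is an integer by \eqref{eq:energy}. Therefore $kq=p-1$ and $\norm{y^*}=\En(x)$. Setting $N=p-k$, we have
\begin{equation}\label{eq:N}
\norm{y}=N/p\quad\text{and}\quad qN=(q-1)p+1.
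\end{equation}

Every edge lies on a circuit following $y^*$, and by Lemma~\ref{lem:balanced} half of the edges of such a circuit lie in $z$. So every edge is parallel to $a$, is parallel to $a'$, or lies on a 4-cycle which contains $a$ and $a'$ and orients them coherently. There are four possibilities.
\begin{enumerate}[(a)]
\item The graph $G$ consists of $p$ parallel edges.
\item It consists of two parallel classes, with one vertex in common.
\item It is a graph $\Theta(m_1,n_1;\dots;m_l,n_l)$ with $l\ge2$, and $z$ is a path between the poles.
\item It is a 4-cycle with multiple edges, and $a$ and $a'$ lie on opposite sides.
\end{enumerate}
In case (a) we have $\norm{y}=4/p$. Then \eqref{eq:N} gives $p=4+3/(q-1)$, so $(q,p)$ is $(2,7)$ or $(4,5)$.

A mutation turns (d) into (c), and (b) into the case $l=1$ of (c). In these cases $\norm{y}$ is the effective resistance between the poles. Writing $s_j=m_j+n_j$, we therefore have $\sum m_jn_j/s_j=p/N$. Counting spanning trees gives $p=s_1\dotsm s_l\sum m_jn_j/s_j$, so $N=s_1\dotsm s_l$. Now \eqref{eq:N} becomes
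\[\sum_j\frac{m_jn_j}{s_j}+\frac{q-2}{q-1}=2-\frac1{(q-1)s_1\dotsm s_l}.\]
For $q=2$ this is \eqref{eq:star}. For $q\ge3$ it is \eqref{eq:star} with the extra pair $(1,q-2)$. Lemma~\ref{lem:equation} now gives exactly the $\Theta$-graphs in Table~\ref{tab}.

This identifies $L$ up to mutation. The links in the table are two-bridge links, Montesinos links with three tangles, or sums of two links $T_{2,n}$, and they have no other mutants.
\end{proof}

\begin{prop}\label{prop:replace}
Suppose that condition (iii) of Theorem~\ref{thm:links} holds, and that the core represents $\pm[e]$. Then the crossing $e$ can be replaced by a rational tangle at distance $q$ to give a knot $J$ such that $\Sigma(J)$ is an $L$-space homology sphere. The knot $J$ has a Tait graph with exactly one negative edge. If $q=2$, then the replacement is the crossing change at $e$.
\end{prop}
\begin{proof}
Let $M$ be the exterior of $\kappa_e$. Its fillings are the double covers of the links obtained by replacing $e$ with rational tangles. Since $\kappa_e$ generates $H_1(Y)$, we have $H_1(M)\cong\Z$. Under this isomorphism the meridian $\alpha$ of $\kappa_e$ maps to $p$, and a longitude $\beta$ maps to an integer $k$ with $k/p\equiv\pm b(x,x)$. By Proposition~\ref{prop:small}, there is an integer $l$ with $qk+lp=\pm1$. Filling along $q\beta+l\alpha$ gives a homology sphere $\Sigma(J)$. Thus $Y$ is $\pm p/q$-surgery on a knot in $\Sigma(J)$, of genus $g'$ say, with core $\kappa_e$.

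Replacing $e$ by a rational tangle of positive conductance gives a connected alternating diagram. So all slopes near $\alpha$ are $L$-space slopes, and $\kappa_e$ is Floer simple by Lemma~\ref{lem:RR}(iii). Theorem~\ref{thm:NW}(ii) gives $g'\le g$. Hence $p/q>2g'-1$, and $\Sigma(J)$ is an $L$-space by Lemma~\ref{lem:RR}(ii).

A tangle of conductance $i/j$ with $i,j\ge0$ gives a link of determinant at least $i+j$, and the tangles with $i+j=1$ are at distance one from $e$. So the tangle giving $J$ has negative conductance, say $-\rho$. Its distance from $e$ is the sum of the numerator and denominator of $\rho$, so $\rho=1$ if $q=2$.

In general, let $n=\lceil\rho\rceil$. A negative edge in series with the alternating rational tangle of resistance $1-1/n$ is a rational tangle of conductance $-n$, and so is an integer tangle. Putting this in parallel with the alternating rational tangle of conductance $n-\rho$ gives the rational tangle of conductance $-\rho$, drawn with one negative edge.
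\end{proof}

\subsection{Almost-alternating diagrams}\label{sec:aa}
It remains to identify $J$.

\begin{prop}\label{prop:aa}
Let $J$ be a knot which has a Tait graph with exactly one negative edge. If $\Sigma(J)$ is an $L$-space homology sphere, then $J$ is the unknot or $T_{3,\pm5}$.
\end{prop}

We prove this by induction on the number of edges. Let $e$ be the negative edge, and let $G$ be the underlying unsigned graph. We may remove all loops and bridges. If $e$ is one of them, then $J$ is alternating with determinant one, and so is the unknot. We may therefore assume that $G$ is the Tait graph of a reduced alternating diagram of a knot $K$.

Let $m$ and $n$ be the numbers of spanning trees which contain and avoid $e$ respectively, so that $p=\det K=m+n$. Since $\det J=1$, we may pass to the dual graph if necessary and assume that
\begin{equation}\label{eq:nm}
n-m=1.
\end{equation}
The manifold $\Sigma(K)$ is half-integer surgery on a knot in $\Sigma(J)$, with core $\kappa_e$. By Lemma~\ref{lem:RR}(i) and Proposition~\ref{prop:small}, the class $x=[e]$ generates $A$ and has $\En(x)<3/2$.

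The representative $e$ is balanced. Orient $G$ so that the integer tension $t=p\,\pi e$ is positive, and let $e$ run from $v$ to $w$. Then $t_e=m$, and on $H=G\setminus e$ the vector $t$ is a positive flow of value $n$ from $v$ to $w$. It follows that $H$ is acyclic and that every directed cut of $G$ contains $e$. Moreover $t$ is a sum of $m$ directed cuts, and its restriction to $H$ is a sum of $n$ directed paths from $v$ to $w$. By \eqref{eq:energy},
\begin{equation}\label{eq:T}
T:=\sum_{e'\in H}t_{e'}=p\,\En(x)\le3m+1.
\end{equation}

\begin{lem}\label{lem:reduce}
One of the following holds:
\begin{enumerate}[(i)]
\item $J$ is the unknot;
\item $\Sigma(J)$ is given by a Tait graph with fewer edges, exactly one of them negative;
\item $H$ is the union of three edge-disjoint directed paths from $v$ to $w$, one of which has length two.
\end{enumerate}
\end{lem}
\begin{proof}
As $T<3n$, some directed path from $v$ to $w$ in $H$ has length at most two. If it has length one, then it cancels $e$, leaving an alternating diagram of determinant one, and (i) holds. So suppose that no edge is parallel to $e$, and let $v\to u\to w$ be a directed path.

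A directed cut cannot have just one edge in $H$, because that edge would carry flow $n$, whereas the entries of $t$ are at most $m$. Suppose that a directed cut has two edges in $H$. It contains exactly one of $vu$ and $uw$, and by symmetry we may assume that it contains $vu$. Let $c$ be its remaining edge, and let $u'$ be the head of $c$. The side of the cut containing $v$, together with $c$, is a two-terminal network between $v$ and $u'$. After reversing this network, $v$ is trivalent, with edges $e$, $vu$ and $c$.

Let $u''$ be the other end of $c$. The star-triangle move at $v$ gives a positive edge $uu''$ and negative edges $wu$ and $wu''$, and the first of these negative edges cancels $uw$. So (ii) holds. This is Tsukamoto's untongue move, or his untwirl move if $u=u''$. If $u''=w$, then both $uu''$ and the negative loop $wu''$ may be kept, and the edge count still drops.

Now suppose that every directed cut has at least three edges in $H$, so that $T\ge3m$. We claim that $T\ne3m+1$. Otherwise the sign vector $\xi=\one-2e$ has $\xi\cdot\pi e=(T-m)/p=1$. Since $[e]$ generates $A$, this implies that $\xi=\xi'+\xi''$ with $\xi'\in C$ and $\xi''\in F$. In each coordinate $\xi'$ and $\xi''$ sum to $\pm1$, so their product is at most zero. As $\xi'\cdot\xi''=0$, every such product vanishes. Hence $\xi'_e\in\{0,-1\}$. However $\xi'_e=\xi'\cdot\pi e=\xi\cdot\pi e=1$, which is a contradiction.

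By \eqref{eq:T}, it follows that $T=3m$. Any directed cut can be given positive weight in a decomposition of $t$, so every directed cut has exactly three edges in $H$. Order the vertices so that all edges point forwards, and consider the cuts given by initial segments. This shows that $v$ has out-degree three in $H$, and that every vertex other than $v$ and $w$ has equal in-degree and out-degree. After deleting $vu$ and $uw$, what remains is therefore a union of two edge-disjoint directed paths, and (iii) holds.
\end{proof}

The next lemma completes the induction, and with it the proof of Proposition~\ref{prop:aa}.

\begin{lem}\label{lem:terminal}
In case (iii) of Lemma~\ref{lem:reduce}, the manifold $\Sigma(J)$ is $S^3$ or $\pm P$.
\end{lem}
\begin{proof}
Let $v\to u\to w$ be the short path. The other two paths visit their common vertices in the same order, so their union $H'$ is a chain of cycles joined in series. A cycle whose sides have lengths $(m_j,n_j)$ has $s_j=m_j+n_j$ spanning trees and resistance $m_jn_j/s_j\ge1/2$. A non-empty chain has resistance less than one only if it is a single cycle with sides $(1,k)$.

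Call a Tait graph a {\em model} if it is a chain of cycles satisfying \eqref{eq:star}, closed up by the rational tangle of resistance $-2$. A model is dual to one of the graphs in Lemma~\ref{lem:equation}, so it gives $\pm P$. There are three cases.

\paragraph{The vertex $u$ is not in $H'$.}
The short path and $e$ form a rational tangle of resistance $-2$. If $H'$ has resistance $R$ and $\Pi$ spanning trees, then \eqref{eq:nm} reads $\Pi(2-R)=1$. So we have a model.

\paragraph{The vertex $u$ separates $H'$ into two chains.}
Let these have resistances $R_1\le R_2$, and let $H'$ have $\Pi$ spanning trees. Then \eqref{eq:nm} reads $\Pi(1-R_1R_2)=1$. Hence $R_1<1$, and the first chain is a single cycle $(1,k)$. This cycle, the short path and $e$ together form a rational tangle of resistance
\[-\frac{k+1}k=-2+\frac{k-1}k.\]
So we have a model, whose chain is the second chain together with, if $k>1$, a cycle $(1,k-1)$. Indeed, the equation $\Pi(1-R_1R_2)=1$ is exactly \eqref{eq:star} for this chain.

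\paragraph{The vertex $u$ is interior to a side of a cycle.}
Let $u$ divide this side into paths of lengths $i$ and $j$, in order, and let the other side have length $l$. Let $R_1$ and $R_2$ be the resistances of the chains before and after this cycle, with an empty chain having resistance zero. Let $\Pi$ be the product of their numbers of spanning trees. We may draw the graph so that $vuw$ bounds a face. Eliminating that face from the Gram matrix of the faces, we find that \eqref{eq:nm} reads $\Pi\,\Phi=-1$, where
\begin{align*}
\Phi&=\det\begin{pmatrix}R_1+i&-1&-i\\-1&R_2+j&-j\\-i&-j&i+j+l\end{pmatrix}\\
&=(R_1R_2-1)(i+j+l)+R_1j(i+l)+R_2i(j+l)+ij(l-2).
\end{align*}
Replace the triangle $vuw$ by a star with centre $o$. The edge $ou$ is positive, and the edges $ov$ and $ow$ are negative.

Suppose first that $R_1,R_2<1$. A negative edge in series with a cycle $(1,k)$ is the same tangle as $k+1$ parallel negative edges. So the graph becomes a cycle together with spokes from $o$, which is the Tait graph of a closed 3-braid. Such manifolds were studied by Baldwin \cite{Ba}, and the case we need is simple. Since $\det J=1$, the image of the braid in $SL_2(\Z)$ has trace $1$ or $3$. Up to conjugacy and powers of $(\sigma_1\sigma_2)^6$, the braid is therefore $(\sigma_1\sigma_2)^{\pm1}$ or $\sigma_1\sigma_2^{-1}$. Hence $\Sigma(J)$ is $1/k$-surgery on a trefoil or the figure-eight knot, for some integer $k$. The only $L$-spaces among these are $S^3$ and $\pm P$.

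By symmetry we may now assume that $R_1\ge1$. Since $\Phi$ increases with $R_1$,
\[0>\Phi\ge R_2(i+j+l+ij+il)+j(i+1)(l-1)-i-l.\]
Suppose that $l=1$. If $R_2\ge1/2$, then the right hand side is positive. If $R_2=0$, then $\Pi\,\Phi=(i+1)(\Pi R_1j-\Pi j-\Pi)$ is divisible by $i+1$. Both are impossible, so $l\ge2$. Then $j(i+1)(l-1)-i-l$ is at least $-1$, and it is positive if $j\ge2$. It follows that $R_2=0$ and $j=1$.

In this case $w$ is trivalent in the new graph, with a negative edge to $o$ and positive edges to $u$ and to the last interior vertex of the side of length $l$. Apply the star-triangle move at $w$ and cancel the two edges between $o$ and $u$. The vertex $o$ is left with two negative edges, which form a tangle of resistance $-2$. The rest of the graph is the first chain followed by a cycle $(i+1,l-1)$. Finally,
\[\Phi=(i+l)\Big(R_1+\frac{(i+1)(l-1)}{i+l}-2\Big),\]
so \eqref{eq:star} holds and we have a model.
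\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
The implication $(i)\Rightarrow(ii)$ is the Montesinos trick. Since $p/q$ is not an integer, $(ii)\Rightarrow(iii)$ follows from Lemma~\ref{lem:RR}(i). For $(iii)\Rightarrow(iv)$, suppose that $(L,q)$ is not exceptional and take any reduced alternating diagram. Propositions~\ref{prop:small}, \ref{prop:crossing}, \ref{prop:replace} and \ref{prop:aa}, applied in turn, give the required crossing.

For $(iv)\Rightarrow(i)$, we need only consider the exceptional pairs. If the graph in Table~\ref{tab} is a $\Theta$-graph, join its poles by the rational tangle of conductance
\[-\frac q{q-1}=-2+\frac{q-2}{q-1}.\]
This is a replacement of distance $q$, and it gives $T_{3,\pm5}$ by Lemma~\ref{lem:equation}. Up to reflection, the two remaining links are the pretzel knots $P(-2,1,5)=7_1$ and $P(-2,3,1)=5_1$. They are obtained from $P(-2,3,5)=T_{3,5}$ by replacements of distances $2$ and $4$ respectively.
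\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rational tangle replacement of distance two is a crossing change, and nugatory crossings can be untwisted without affecting the others. So the equivalence of (i)--(iv) is the case $q=2$ of Theorem~\ref{thm:links}, together with the last sentence of Proposition~\ref{prop:replace}.

A crossing change alters the signature by at most two, and $|\sigma(T_{3,5})|=8$. So $|\sigma(K)|\le2$ if the result is the unknot, and $6\le|\sigma(K)|\le10$ otherwise.

Now let $\Sigma(K)$ be half-integer surgery on a knot in a homology sphere $Z$. We take the Rokhlin invariant $\mu$ to be the signature of a spin filling modulo $16$, so that $\mu(\Sigma(K))\equiv\pm\sigma(K)$ and $\mu(Z)\in\{0,8\}$. The trace of the surgery has intersection form $\pm\left(\begin{smallmatrix}k&1\\1&2\end{smallmatrix}\right)$, where $k=(p+1)/2$, and the second basis element is an embedded sphere. If $k$ is even, then the trace is spin and $\mu(\Sigma(K))\equiv\mu(Z)\pm2$. If $k$ is odd, then the sphere is characteristic and its square equals the signature, so $\mu(\Sigma(K))\equiv\mu(Z)$. Given the possible values of $\sigma(K)$, it follows that $\mu(Z)=0$ exactly when $|\sigma(K)|\le2$.
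\end{proof}

\begin{rem}\label{rem:five}
The five exceptional knots have bipartite Tait graphs with $|E|-|V|+1=6$. So they are special alternating, with $|\sigma|=6$. Changing a crossing in a reduced alternating diagram of one of them gives a knot with $|\sigma|\in\{4,6\}$, which is neither the unknot nor $T_{3,\pm5}$.
\end{rem}

\section{Integer surgeries}\label{sec:integer}
In this section we prove Theorem~\ref{thm:integer}. Choose the colouring for which $X$ is negative-definite with boundary $Y=Z_p(\kappa)$, and let $r=\operatorname{rk}C$. Glue $X$ to the reversed trace of the surgery, and let $\Lambda$ be the negative of the resulting intersection form. This is a positive-definite unimodular lattice of rank $r+1$. In it, $C$ is the orthogonal complement of the vector $\nu$ of norm $p$ coming from the trace.

For $j\equiv p\pmod2$, the characteristic vectors $\xi\in\Lambda$ with $\xi\cdot\nu=j$ all restrict to one spin$^c$ structure $s_j$ on $Y$. Their least norm is $M(j)=4f(s_j)+j^2/p$. With a suitable sign for the class $x$ of the core, we have $s_{j+2}=s_j+x$.

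The surgery formula for correction terms provides non-negative integers $V_i$, with $V_i-V_{i+1}\in\{0,1\}$ and $V_i=0$ for $i\ge g$, such that
\[d(Y,s_j)=d(Z)+\tfrac14\big(j^2/p-1\big)-2V_{(p-|j|)/2}\qquad\text{for }|j|\le p.\]
This is \cite[Proposition 1.6]{NW2}, whose proof applies to any $L$-space homology sphere (see also \cite{Ras,Cau}). By Theorem~\ref{thm:OS}, it becomes
\begin{equation}\label{eq:M}
M(j)=r+1-4d(Z)+8V_{(p-|j|)/2}\qquad\text{for }|j|\le p.
\end{equation}
Also $M(j)>M(j-2p)$ for $j>p$. So the shortest characteristic vectors of $\Lambda$ have norm $r+1-4d(Z)+8V_{\lfloor p/2\rfloor}$. By Lemma~\ref{lem:RR}(i), either $p\ge2g$ and $V_{\lfloor p/2\rfloor}=0$, or $p=2g-1$ and $V_{\lfloor p/2\rfloor}\le1$. Theorem~\ref{thm:integer} therefore follows once we show that $\Lambda$ is $\Z^{r+1}$ or $E_8\oplus\Z^{r-7}$. We may assume that $L$ is non-trivial.

For $0\le j\le p-2$, equation \eqref{eq:M} shows that $f(s_{j+2})-f(s_j)$ is $-(j+1)/p$ or $2-(j+1)/p$. By Lemma~\ref{lem:increments}, $\En(x)<2$. Moreover, if $\En(x)>1$, then
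\begin{equation}\label{eq:jmax}
\En(x)=2-(j_0+1)/p,
\end{equation}
where $j_0\ge0$ is the largest value of $\xi\cdot\nu$ among shortest characteristic vectors $\xi$.

Take $z$ as in Lemma~\ref{lem:balanced}. Then $\Lambda=C+\Z\omega$, where $\omega=y+\nu/p$. As $\norm{\omega}$ is an integer, we have
\[\norm{y}\in\{1-1/p,\,2-1/p\}\quad\text{and}\quad\norm{y^*}\in\{1/p,\,1+1/p\}.\]
If $\norm{y^*}=1/p$, then $\omega\mapsto z$ embeds $\Lambda$ in $\Z^E$, and so $\Lambda\cong\Z^{r+1}$. From now on we assume that $\norm{y^*}=1+1/p$. In particular, \eqref{eq:jmax} holds.

\subsection{Roots}
Let $\chi=\pi(\one-2z)+j_0\nu/p$. By \eqref{eq:energy} and \eqref{eq:jmax}, we have $\chi\cdot\omega=2-\norm{\omega}$. So $\chi$ is characteristic, and by Lemma~\ref{lem:increments} it has norm $M(j_0)$. That is, $\chi$ is a shortest characteristic vector. For $u\in C$, the vector $v=\omega-u$ satisfies $\norm{v}+\chi\cdot v=2+\sum_eu_e(u_e-1)$. Therefore
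\[\Delta:=\{v\in\Lambda:v\cdot\nu=1,\ \norm{v}+\chi\cdot v=2\}=\{\omega-u:u\in C\cap\{0,1\}^E\}.\]
The directed cuts generate $C$, so $\Delta$ generates $\Lambda$.

Write $\Lambda=\Z^k\oplus\Lambda_0$, where $\Lambda_0$ has no vectors of norm one, and use a subscript $0$ for components in $\Lambda_0$. Choose the orthonormal basis $\epsilon_1,\dots,\epsilon_k$ of $\Z^k$ so that $\chi=\sum\epsilon_i+\chi_0$. The next argument is modelled on Artin's criterion for rational singularities.

\begin{lem}\label{lem:roots}
We have $\chi_0=0$, and $\norm{v_0}\in\{0,2\}$ for all $v\in\Delta$. In particular, $\Lambda_0$ is a direct sum of copies of $E_8$.
\end{lem}
\begin{proof}
Since $\chi$ is shortest, each summand of $\Lambda$ makes a non-negative even contribution to $\norm{v}+\chi\cdot v$. So $\norm{v_0}+\chi_0\cdot v_0\in\{0,2\}$ for $v\in\Delta$, and it suffices to show that $\chi_0=0$.

If $\norm{y}=2-1/p$, then $\En(x)=\norm{y}$ and $j_0=0$. By Lemma~\ref{lem:balanced}, $\chi$ is orthogonal to every directed cut. It is also orthogonal to $\nu$, so $\chi=0$.

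Otherwise $\norm{y}<1$. Write $y=\sum\lambda_\gamma\gamma$ as a positive combination of directed cuts which span $C$. Each has $z\cdot\gamma=y\cdot\gamma>0$, so $\sum\lambda_\gamma\le z\cdot y<1$. Hence $\nu/p=\omega-y$ is a positive combination of a spanning set of vectors $v\in\Delta$. Each of these has $\chi_0\cdot v_0\le0$, because $v_0=0$ or $\norm{v_0}\ge2$. On the other hand $\chi-2\chi_0$ is also a shortest characteristic vector, so the maximality of $j_0$ gives $\chi_0\cdot\nu\ge0$. Thus $\chi_0$ is orthogonal to a spanning set, and so is zero.

Finally, an even unimodular lattice generated by roots is a sum of copies of $E_8$.
\end{proof}

Let $\nu_i=\nu\cdot\epsilon_i$. The maximality of $j_0$ gives $\nu_i\ge0$, and in fact $\nu_i\ge1$ because $C$ has no vectors of norm one. The shortest characteristic vectors are the $\sum\pm\epsilon_i$, and by \eqref{eq:M} they realise every value $j\equiv p\pmod 2$ with $|j|\le j_0$. As in Greene's change-maker theorem \cite{Gr3}, it follows that every integer between $0$ and $\sum\nu_i$ is a sum of distinct $\nu_i$. So for each $l$ there is a set $I_l$ with
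\begin{equation}\label{eq:cm}
\epsilon_l-\sum_{i\in I_l}\epsilon_i\in\Delta,\quad\text{and}\quad\nu_i<\nu_l\text{ for all }i\in I_l.
\end{equation}

\subsection{At most one copy of $E_8$}
We may assume that $\Lambda_0\neq0$, so that $|E|\geq8$. Let $S$ be the blow-up of $\mathbb{CP}^2$ at very general points indexed by $E$. Write $h$ for the class of a line, $E_e$ for the exceptional classes, $K_S$ for the canonical class and $\langle\,,\rangle$ for the intersection form. By a {\em line class} we mean $h$ minus a sum of distinct $E_e$.

Let $W$ be the group generated by the permutations of the $E_e$ and the quadratic transformation. It is the Coxeter group whose diagram is a tree with three arms, of lengths $1$, $2$ and $|E|-4$. Its roots are the orbit of $E_e-E_{e'}$. By Nagata \cite{Na}, $W$ preserves $K_S$ and the set of effective classes, and the orbit of $E_e$ consists of classes of $(-1)$-curves. The following is a form of the classical Cremona reduction.

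\begin{lem}\label{lem:cremona}
Let $\beta$ be a class with $\langle\beta,\beta\rangle\in\{-1,-2\}$ and $\langle\beta,\beta+K_S\rangle=-2$. Suppose that $\beta=\ell+\sum C_i$, where $\ell$ is a line class and the $C_i$ are disjoint $(-1)$-curves orthogonal to $\beta$. Then $\beta$ is the class of a $(-1)$-curve or a root of $W$.
\end{lem}
\begin{proof}
An effective divisor in the class $K_S+\beta$ would contain every $C_i$, since $\langle K_S+\beta,C_i\rangle=-1$. But $K_S+\ell$ has negative degree, so $K_S+\beta$ is not effective.

The class $\beta$ has positive degree. Replace it by the element $ah-\sum m_eE_e$ of its orbit with the least positive degree $a$. Suppose that some $m_e$ is negative, and let $\beta'$ be obtained by deleting the terms with $m_e<0$. Then $\beta'$ has positive degree and positive arithmetic genus, so $K_S+\beta'$ is effective by Riemann--Roch. This makes $K_S+\beta$ effective, which is a contradiction. So every $m_e$ is non-negative.

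Let $m_1\ge m_2\ge m_3$ be the three largest. We have $\sum m_e\le3a$ and $a^2<\sum m_e^2\le a^2+2$. If $m_1+m_2+m_3\le a$, then
\[\sum m_e^2\le m_1(m_1-m_3)+m_2(m_2-m_3)+3am_3\le a(m_1+m_2+m_3)\le a^2,\]
which is false. So the quadratic transformation lowers the degree, to $2a-m_1-m_2-m_3$. By minimality this is at most zero, so $4a^2\le3(a^2+2)$ and $a\le2$. Then $\sum m_e(m_e-1)=(a-1)(a-2)=0$. Thus $\beta$ is the class of a line through two or three points, or of a conic through five or six. Each of these lies in the orbit of $E_e$ or of $E_e-E_{e'}$.
\end{proof}

Since $\norm{\omega}=\norm{z}-1$, there is an embedding of $\Lambda$ in $H_2(S)$, reversing the sign of the form, given by
\[\omega\mapsto h-\sum_{e\in z}E_e\quad\text{and}\quad u\mapsto\sum_{e\notin z}u_eE_e-\sum_{e\in z}u_eE_e\quad(u\in C).\]
It takes each element of $\Delta$ to a line class. Comparing the adjunction formula with the definition of $\Delta$ shows that $\langle K_S,v\rangle=-\chi\cdot v$ for $v\in\Delta$, and hence for all $v\in\Lambda$.

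By \eqref{eq:cm}, Lemma~\ref{lem:cremona} and induction on $\nu_l$, every $\epsilon_l$ is the class of a $(-1)$-curve. These curves are orthogonal, and so disjoint. If $v\in\Delta$ has $v_0\ne0$, then $v=v_0-\sum_{i\in I}\epsilon_i$ for some $I$, and Lemma~\ref{lem:cremona} shows that $v_0$ is a root of $W$. Hence $\Lambda_0$ is generated by roots of $W$.

The reflections in these roots generate a finite subgroup of $W$, which is conjugate into a finite standard parabolic subgroup \cite[Section 4.5]{BB}. So $\Lambda_0$ embeds in the root lattice of a subdiagram of finite type. Among the irreducible root lattices, only $E_8$ contains $E_8$, and the diagram of $W$ has only one trivalent vertex. Therefore $\Lambda_0\cong E_8$. This completes the proof of Theorem~\ref{thm:integer}.\qed

\section{Further questions}\label{sec:questions}
Theorems~\ref{thm:main} and \ref{thm:links} determine which manifolds $\Sigma(L)$ arise, and realise each of them from $S^3$ or $\pm P$. They do not identify the homology sphere in which the given surgery takes place.

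\begin{ques}
Suppose that a non-integer surgery on a knot in an $L$-space homology sphere $Z$ gives the branched double cover of an alternating link. Must $Z$ be $S^3$ or $\pm P$?
\end{ques}

Theorem~\ref{thm:integer} falls short of Theorem~\ref{thm:links} in two respects. It does not produce a knot in $S^3$ or $P$ with the given surgery, and it does not exclude $d(Z)=4$ when $p=2g-1$.

\begin{ques}
In the second case of Theorem~\ref{thm:integer}, is $\Sigma(L)$ always $p$-surgery on a knot in $P$? Can the value $d(Z)=4$ occur?
\end{ques}

For lens spaces, the first of these is the subject of Caudell's realisation theorem \cite{Cau}.

\end{document}
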